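\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\Gamma}
\newcommand{\sG}{\mathsf G}
\newcommand{\sd}{\mathsf d}
\newcommand{\bD}{{\bar D}}
\newcommand{\om}{\omega}
\newcommand{\uc}{\underline c}
\newcommand{\oc}{\overline c}
\newcommand{\uL}{\underline L}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}
\title{Large deviations for sticky-reflecting Brownian motion in Lipschitz domains}
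\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Varadhan's formula and a sample path large deviation principle for sticky-reflected Brownian motion with boundary diffusion in any uniformly Lipschitz domain, with measurable boundary coefficients and from every starting point.
This extends a theorem of Casteras, Monsaingeon and Nenna for half-spaces with constant coefficients.
The Lagrangian that they predicted for smooth domains gives the rate function in $C^1$, convex, polyhedral and planar domains, but not in all Lipschitz domains of dimension three or more.
In $C^1$ domains we also let the stickiness depend on the time scale, and obtain a one-parameter family of rate functions.
\end{abstract}

\section{Introduction}
Two classical results describe Brownian motion over a short time $\eps$.
Schilder's theorem is a Large Deviation Principle (LDP) for the law $R^\eps$ of the slowed-down path, and Varadhan's formula \cite{Var} is its counterpart for the transition density:
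$$
R^\eps\underset{\eps\to0}{\asymp}\exp\left(-\frac1{2\eps}\int_0^1|\dot\om_t|^2\rd t\right),
\qquad
-\eps\log p_\eps(x,y)\xrightarrow[\eps\to0]{}\frac12|x-y|^2 .
$$
For a general diffusion, statements of this kind reveal the geometry attached to the process.
They also select the optimal transport problem that arises from the Schr\"odinger problem when the noise vanishes \cite{Leo}.

This paper concerns \emph{Sticky-reflected Brownian Motion with boundary diffusion} (SBM) in a domain $D\subset\R^d$ with boundary $\G$ and outer normal $n$.
For smooth $\G$ and constants $a,\theta>0$, its generator is
$$
\Q=\tfrac12\Delta\quad\text{in }D,
\qquad\qquad
\Q=\tfrac a2\Delta_\G-\theta\partial_n\quad\text{on }\G .
$$
The process spends a positive amount of time on $\G$, where it diffuses with coefficient $a$.
When $D$ is a half-space, Casteras, Monsaingeon and Nenna \cite{CMN} proved a static and a sample path LDP.
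Their rate function is the action of the Lagrangian
\begin{equation}\label{eq:uL}
\uL(x,q)=\frac{|q|^2}{2\bar a(x)},
\qquad
\bar a\coloneqq\begin{cases}1&\text{in }D,\\ \max\{1,a\}&\text{on }\G,\end{cases}
\end{equation}
which has a phase transition at $a=1$.
Their proof rests on an explicit formula for the transition kernel.
For other smooth domains they derive \eqref{eq:uL} heuristically and leave the LDP open.

To our knowledge the question has remained open.
Bormann, Monsaingeon, Renger and von Renesse \cite{BMRR} studied the action of \eqref{eq:uL} in smooth bounded domains, and identified the intrinsic distance of SBM there for $a\le1$.
Ishige, Katayama and Kawakami \cite{IKK} obtained two-sided kernel bounds, again in the half-space.
On the abstract side, an \emph{integrated} Varadhan formula, between sets of positive measure, holds for all strongly local Dirichlet forms \cite{HR,AH}.
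The pointwise results of Norris \cite{Nor} and Ram\'irez \cite{Ram} rely on a parabolic Harnack inequality, which fails for SBM.

We settle the question in a much larger class than smooth domains.
Our results are the following.
\begin{enumerate}
\item
Let $D$ be any uniformly Lipschitz domain, bounded or not.
Let $a$ and $\theta$ be measurable and bounded away from $0$ and $\infty$, with $a$ possibly matrix-valued.
Then SBM is a Feller process with a continuous kernel, and if $\sd$ denotes its intrinsic distance,
$$
\boxed{-\eps\log p_\eps(x,y)\to\frac12\sd^2(x,y),
\qquad
R^\eps_x\asymp\exp\left(-\frac1{2\eps}\int_0^1|\dot\om_t|^2_\sd\,\rd t\right).}
$$
The first limit is locally uniform on $\bD\times\bD$, and the LDP holds for every $x\in\bD$ (Theorems~\ref{theo:static} and~\ref{theo:path}).
\item
For continuous scalar $a$, the rate function is the action of \eqref{eq:uL} under a mild condition on $\G$.
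The condition holds if $D$ is $C^1$, convex, polyhedral or planar (Theorem~\ref{theo:cost}).
Some condition is needed: for all $d\ge3$ and $a>1$, formula \eqref{eq:uL} gives the wrong rate function in certain epigraphs with arbitrarily small Lipschitz constant (Proposition~\ref{prop:counter}).
\item
In $C^1$ domains we compute the Lagrangian for continuous matrix-valued $a$ and for a parameter $\theta_\eps$ that varies with $\eps$ (Theorem~\ref{theo:kappa}).
Unless $\theta_\eps$ is exponentially small, it enters only through $\kappa=\lim\eps\theta_\eps\in[0,\infty]$.
For scalar $a$ the Lagrangian interpolates between \eqref{eq:uL} at $\kappa=0$ and the Euclidean one at $\kappa=\infty$.
\end{enumerate}
In a half-plane, $\theta_\eps=\kappa/\eps$ is equivalent to the large-scale limit used for reaction fronts along a road with fast diffusion.
Effective costs of the type in the third item appear in that flat setting in \cite{CHW,HL}, by Hamilton--Jacobi methods.

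Section~\ref{sec:SBM} defines the Dirichlet form and the intrinsic distance, and Section~\ref{sec:heur} explains the expected answer and the difficulties.
Section~\ref{sec:kernel} proves continuity of the kernel and rough Gaussian bounds, which Section~\ref{sec:static} sharpens to Varadhan's formula.
The cost is studied in Section~\ref{sec:cost}, and the sample path LDP is proved in Section~\ref{sec:path}.
Section~\ref{sec:kappa} treats variable stickiness.

\section{Sticky-reflected Brownian Motion in Lipschitz domains}\label{sec:SBM}
The following assumptions are in force throughout.
\begin{enumerate}
\item[(H1)]
$D\subset\R^d$, $d\ge2$, is open and connected, and $\G=\partial D\neq\emptyset$.
There are $M,r_0>0$ such that for each $z\in\G$, in suitable orthonormal coordinates $(x_1,x')$ centred at $z$, the set $D$ coincides in $B(z,r_0)$ with the epigraph $\{x_1>h(x')\}$ of an $M$-Lipschitz function.
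\item[(H2)]
$a$ is a Borel field of symmetric $d\times d$ matrices on $\G$ with $\Lambda^{-1}\le a\le\Lambda$, and $\theta$ is a Borel function on $\G$ with $0<\inf\theta\le\sup\theta<\infty$.
\end{enumerate}
Unless stated otherwise, $C$ denotes large constants that depend only on $d,M,r_0,\Lambda$.
The dependence on $\theta$ is recorded through
$$
\Theta\coloneqq\max\{1,\sup1/\theta\}.
$$

Let $B'_r$ be the ball of radius $r$ about $0$ in $\R^{d-1}$, and let $Q_r=(0,r)\times B'_r$.
The chart $\Phi(\xi,x')=(\xi+h(x'),x')$ is bi-Lipschitz and preserves volume, and we identify $f$ with $f\circ\Phi$.
Fix $r_1=r_1(M,r_0)\le1$ such that $\Phi(Q_{r_1})\subset B(z,r_0/2)$.
On $Q_{r_1}$ we have $\xi/C\le\dist(\Phi(\xi,x'),\G)\le\xi$, and the surface measure is $\rd\sigma=\sqrt{1+|\nabla h|^2}\,\rd x'$.
A uniform neighbourhood of $\G$ can be covered by such charts with bounded overlap.
For $f\in H^1(D)$ we have $|\partial_\xi f|\le|\nabla f|$ and, for a.e.\ $x'\in B'_{r_1}$,
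\begin{equation}\label{eq:trace}
f(0,x')^2\le\int_0^{r_1}\left(r_1^{-1}f^2+2|f||\partial_\xi f|\right)\rd\xi .
\end{equation}

As in \cite{GV,CMN}, the process is described by a measure and a quadratic form,
$$
\mu=\rd x|_D+\frac1{2\theta}\sigma,
\qquad
\E(f,g)=\frac12\int_\bD\sG(f,g)\,\rd\mu,
\qquad
\sG(f,g)=\begin{cases}\nabla f\cdot\nabla g&\text{in }D,\\ a\nabla_\G f\cdot\nabla_\G g&\text{on }\G.\end{cases}
$$
The domain is $\D(\E)=\{f\in H^1(D):f|_\G\in H^1(\G)\}$, where $f|_\G$ is the trace.
We abbreviate $\sG(f)=\sG(f,f)$ and $\E(f)=\E(f,f)$, and write $\|\cdot\|_p$ for the norm of $L^p(\mu)$.
Note that $\mu\ge\rd x|_D$ and $\mu(B(x,1))\le C\Theta$.

The form is closed by continuity of the trace, and it is Markovian and strongly local.
The space $\Lip_c$ of compactly supported Lipschitz functions on $\bD$ is dense in $\D(\E)$.
Indeed, after localizing to a chart, $f$ is the sum of $f(0,x')$ times a cutoff in $\xi$ and of an $H^1_0$ function, and each term can be approximated separately.
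So $\E$ is a regular Dirichlet form on $L^2(\bD,\mu)$.
We write $\Q$ for its generator and $P_t=e^{t\Q}$.
By SBM we mean the Feller process $X$ with this semigroup, whose existence is part of Theorem~\ref{theo:kernel}.
We denote by $R^\eps_x$ the law of $(X_{\eps t})_{t\in[0,1]}$ on $\Omega=C([0,1];\bD)$ when $X_0=x$.

The intrinsic distance is
\begin{equation}\label{eq:d}
\sd(x,y)\coloneqq\sup_{f\in\A}\,[f(y)-f(x)],
\qquad
\A\coloneqq\{f\text{ locally Lipschitz on }\bD:\ \sG(f)\le1\ \ \mu\text{-a.e.}\}.
\end{equation}
It does not depend on $\theta$.
Let $\sd_D(x,y)$ be the infimum of the Euclidean lengths of curves from $x$ to $y$ in $\bD$.
Then $\sd_D(x,y)\ge|x-y|$, and $\sd_D(x,y)\le C|x-y|$ when $|x-y|\le1/C$.

\begin{lem}\label{lem:d}
We have $\Lambda^{-1/2}\sd_D\le\sd\le\sd_D$, and $\sd=\sd_D$ if $a\le1$.
The supremum in \eqref{eq:d} can be restricted to $\A\cap\Lip_c$.
\end{lem}
\begin{proof}
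The increment of $f\in\A$ along a curve in $D$ is at most the length of the curve.
A rectifiable curve in $\bD$ splits into finitely many arcs, each of which is moved into $D$ by arbitrarily small translations.
Hence $\sd\le\sd_D$.

Conversely, $f=\sd_D(x,\cdot)$ is locally Lipschitz and its increments along curves are bounded by length.
Apply this to segments in $D$, and to the lifts to $\G$ of segments of $\R^{d-1}$ with rational directions.
We get $|\nabla f|\le1$ and $|\nabla_\G f|\le1$ almost everywhere.
Thus $\Lambda^{-1/2}f\in\A$, and $f\in\A$ if $a\le1$.

Finally, any $f\in\A$ can be replaced by $\min\{(f-f(x))^+,\Lambda^{-1/2}(R-|\cdot-x|)^+\}$ with $R$ large.
\end{proof}

\section{Heuristics and technical obstructions}\label{sec:heur}
This section is informal and is not used in the proofs.
Consider a slowed-down path that follows a smooth boundary with velocity $q$, and spends a fraction $\ell$ of its time on $\G$.
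Its tangential diffusivity is $a_\ell=(1-\ell)+\ell a$.
The boundary drift pushes it inwards by $\eps\theta\ell$ per unit time, and the normal noise has to cancel this during the remaining fraction $1-\ell$.
The cost per unit time should therefore be
$$
\min_{\ell}\left\{\frac12a_\ell^{-1}q\cdot q+\frac{(\eps\theta\ell)^2}{2(1-\ell)}\right\}.
$$
For scalar $a$ this expression can also be read off the half-space kernel in \cite{CMN}, and for fixed $\theta$ it tends to \eqref{eq:uL}.
Two difficulties arise when no explicit kernel is available.
\begin{enumerate}
\item
If $\dist(x,\G)=r$ is small, then $\mu(B(x,r))$ is of order $r^d$ while $\mu(B(x,2r))$ is of order $r^{d-1}$.
So $\mu$ is not locally doubling, and the scale-invariant parabolic Harnack inequality fails.
Both the continuity of the kernel and its lower bound need another argument.
For continuity we use that the interior is a lower order perturbation of the boundary equation at small scales.
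For the lower bound we use that an LDP tolerates polynomial losses, so it is enough that the process quickly leaves a polynomially thin boundary layer.
\item
A Lipschitz surface can contain a curve that is much shorter than almost all nearby curves on the surface.
The Lagrangian \eqref{eq:uL} rewards such a shortcut, while the Dirichlet form ignores it.
The general theorem must therefore be stated in terms of $\sd$.
\end{enumerate}

\section{Transition kernel in Lipschitz domains}\label{sec:kernel}
The following estimates replace the explicit formula of \cite{CMN}.

\begin{theo}\label{theo:kernel}
The semigroup $P_t$ has a symmetric kernel $p_t(x,y)$ with respect to $\mu$ that is continuous on $(0,\infty)\times\bD^2$.
It is the transition density of a conservative Feller process with continuous paths.
For all $x,y\in\bD$, $\rho>0$ and $t\le1/4$,
\begin{gather}
p_t(x,y)\le(\Theta/t)^Ce^{-|x-y|^2/(Ct)},\label{eq:upper}\\
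\PP_x\Big(\sup_{s\le t}|X_s-x|\ge\rho\Big)\le(\Theta/t)^Ce^{-\rho^2/(Ct)}.\label{eq:exit}
\end{gather}
Moreover there are $r_*,t_*>0$, depending only on $d,M,r_0,\Lambda$, such that
\begin{equation}\label{eq:lower}
p_t(x,y)\ge(t/\Theta)^Ce^{-C|x-y|^2/t}
\qquad\text{if }|x-y|\le r_*\text{ and }t\log(2\Theta)\le t_*.
\end{equation}
\end{theo}

We need two lemmas.
The first applies the classical method of harmonic replacement to the boundary and to the interior in turn.

\begin{lem}\label{lem:holder}
There are $\alpha\in(0,1)$ and $C$, here allowed to depend on $\theta$, with the following property.
If $u\in\D(\Q)$, $\E(u)\le1$ and $\|\Q u\|_\infty\le1$, then $u$ has a $\mu$-version such that $|u(x)-u(y)|\le C|x-y|^\alpha$ for all $x,y\in\bD$ with $|x-y|\le1/C$.
\end{lem}
\begin{proof}
Work in a chart, with $r\le r_1$, and let $v=u(0,\cdot)$.
There are measurable, symmetric, uniformly elliptic matrices $A,A'$ and functions $|g|,|g'|\le C$ such that
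\begin{equation}\label{eq:weak}
\int_{Q_r}A\nabla u\cdot\nabla\phi+\int_{B'_r}A'\nabla v\cdot\nabla\phi(0,\cdot)=\int_{Q_r}g\phi+\int_{B'_r}g'\phi(0,\cdot).
\end{equation}
This holds for all $\phi\in H^1(Q_r)$ that vanish on $\partial Q_r\cap\{\xi>0\}$ and satisfy $\phi(0,\cdot)\in H^1_0(B'_r)$.
Set
$$
e_D(r)=r^{2-d}\int_{Q_r}|\nabla u|^2,
\qquad
e_\G(r)=r^{3-d}\int_{B'_r}|\nabla v|^2.
$$
We use the De Giorgi--Nash theorem \cite[Chapter 8]{GT}, combined with the Caccioppoli and Poincar\'e inequalities, in the following form.
For a solution $k$ of a homogeneous uniformly elliptic equation in divergence form in a ball $B_r\subset\R^m$, the quantity $r^{2-m}\int_{B_r}|\nabla k|^2$ is multiplied by at most $C\tau^{2\beta}$ when $r$ is replaced by $\tau r$, $\tau<1$.
Here $C$ and $\beta>0$ depend only on $m$ and the ellipticity.
This is elementary for $m=1$.
By odd reflection it also holds in $Q_r$ for solutions that vanish on $\{\xi=0\}$.

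\emph{The boundary.}
Choose $w\in H^1_0(B'_r)$ such that $v-w$ is $A'$-harmonic, and take $\phi=(1-\xi/r)w(x')$ in \eqref{eq:weak}.
Put $E=\int_{B'_r}|\nabla w|^2$.
The second term of \eqref{eq:weak} is at least $E/C$.
Poincar\'e's inequality gives $\int_{Q_r}|\nabla\phi|^2\le CrE$, and bounds the right-hand side by $Cr^{(d+1)/2}E^{1/2}$.
Hence $r^{3-d}E\le C(r^2e_D(r)+r^4)$.
The decay estimate for $v-w$ then yields
$$
e_\G(\tau r)\le C\tau^{2\beta}e_\G(r)+C_\tau\big(r^2e_D(r)+r^4\big).
$$

\emph{The interior.}
Let $V(\xi,x')=v(x')$, so that $r^{2-d}\int_{Q_r}|\nabla V|^2=e_\G(r)$.
Choose now $w\in H^1_0(Q_r)$ such that $u-V-w$ is $A$-harmonic.
By \eqref{eq:weak}, $\int A\nabla w\cdot\nabla w=\int gw-\int A\nabla V\cdot\nabla w$.
Hence $r^{2-d}\int_{Q_r}|\nabla w|^2\le C(e_\G(r)+r^4)$.
Since $u-V-w$ vanishes on $\{\xi=0\}$, we obtain
$$
e_D(\tau r)\le C\tau^{2\beta}e_D(r)+C_\tau\big(e_\G(r)+r^4\big).
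$$

\emph{Iteration.}
Fix $\tau$ with $C\tau^{2\beta}\le1/4$, let $K\ge1$ bound both constants $C_\tau$, and put $e=4Ke_\G+e_D$.
For $r\le\min\{r_1,1/(4K)\}$ the two inequalities give
$$
e(\tau r)\le2Ke_\G(r)+\big(\tfrac14+4K^2r^2\big)e_D(r)+Cr^4\le\tfrac12e(r)+Cr^4 .
$$
Thus $e(r)\le Cr^{2\alpha}$ for some $\alpha\in(0,1)$, uniformly over all charts.
Together with $\E(u)\le1$, this proves
$$
\int_{D\cap B(x,r)}|\nabla u|^2\le Cr^{d-2+2\alpha}
$$
for $x\in\bD$ and $R\le r\le1$, where $R=\min\{1,\dist(x,\G)\}$.
If $R>0$, the interior gradient estimate for $|\Delta u|\le2$ gives $|\nabla u|\le CR^{\alpha-1}$ in $B(x,R/2)$, so the bound extends to $r<R$.
Morrey's Dirichlet growth theorem, applied near $\G$ after flattening and even reflection, shows that $u|_D$ is H\"older continuous up to $\G$.
Its boundary values are its trace.
\end{proof}

The second lemma concerns the kernel $p^D$ of Brownian motion killed on $\G$.
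It is a standard chaining estimate, which we prove in the form needed here.

\begin{lem}\label{lem:killed}
There is $r_*\in(0,1/2)$ with the following property.
If $x,y\in D$ are at distance at least $\delta>0$ from $\G$, $|x-y|\le3r_*$ and $2\delta^2\le t\le r_*^2$, then $p^D_t(x,y)\ge\delta^Ce^{-C|x-y|^2/t}$.
\end{lem}
\begin{proof}
Let $u(s,\cdot)=p^D_s(x,\cdot)$.
Comparison with the ball $B(x,\delta)$ and scaling give $u(\delta^2,x)\ge1/C$.
The local Li--Yau inequality \cite[Theorem 1.2]{LY} for positive solutions of the heat equation reads
$$
\partial_s\log u\ge\tfrac14|\nabla\log u|^2-C\big(\dist(\cdot,\G)^{-2}+s^{-1}\big).
$$
Along a Lipschitz curve $\gamma$ in $D$ it implies
$$
\frac{\rd}{\rd s}\log u(s,\gamma_s)\ge-|\dot\gamma_s|^2-C\big(\dist(\gamma_s,\G)^{-2}+s^{-1}\big).
$$
For $s\in[\delta^2,t]$ put $m(s)=\min\{s,t+\delta^2-s\}^{1/2}$.
If $\dist(x,\G)\ge4r_*$, let $\gamma:[\delta^2,t]\to D$ be the segment from $x$ to $y$ at constant speed.
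Otherwise, for small $r_*$, both points lie well inside one chart.
In that case take the segment in flattened coordinates and add $m(s)-\delta$ to its $\xi$-component.
In both cases
$$
\dist(\gamma_s,\G)\ge m(s)/C,
\qquad
|\dot\gamma_s|\le C\big(|x-y|/t+1/m(s)\big).
$$
Since $s^{-1}\le m(s)^{-2}$ and $\int_{\delta^2}^tm^{-2}\le4\log(1/\delta)$, integration in $s$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:kernel}]
\textbf{Step 1: upper bound.}
Summing \eqref{eq:trace} over charts gives $\|f\|_2^2\le C\Theta\|f\|_{H^1(D)}\|f\|_{L^2(D)}$.
Nash's inequality in $\R^d$ and Stein's extension operator give $\|f\|_{L^2(D)}^{d+2}\le C\|f\|_{H^1(D)}^d\|f\|_{L^1(D)}^2$.
Therefore
$$
\|f\|_2^{2+4/\nu}\le N\big(\E(f)+\|f\|_2^2\big)\|f\|_1^{4/\nu},
\qquad \nu=2d+2,\quad N=C\Theta^2.
$$
By \cite[Theorem 3.25]{CKS}, this inequality implies that $P_t$ has a kernel and that, for each $\psi\in\Lip_c$ and a.e.\ $(x,y)$,
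$$
p_t(x,y)\le C_\nu(N/t)^{\nu/2}\exp\big(t-|\psi(y)-\psi(x)|+t\|\sG(\psi)\|_\infty\big).
$$
Take $\psi=b(R-|\cdot-x_0|)^+$ with rational $b,R,x_0$, so that $\sG(\psi)\le\Lambda b^2$.
Optimizing gives \eqref{eq:upper} almost everywhere, for all $t\le1/2$.

\medskip\noindent
\textbf{Step 2: continuity and the process.}
By Step 1, $P_t$ maps $L^2$ into $L^\infty$, and hence so does $\Q P_t=P_{t/2}\Q P_{t/2}$.
By Lemma~\ref{lem:holder}, $P_t$ is bounded from $L^2$ to the bounded $\alpha$-H\"older functions on $\bD$.
Thus $P_tf(x)=\langle k^x_t,f\rangle$ for a bounded continuous map $x\mapsto k_t^x\in L^2$.
The formula $p_t(x,y)=\langle P_{t-2s}k^x_s,k^y_s\rangle$, $0<2s<t$, defines a continuous version of the kernel.
It satisfies \eqref{eq:upper} and the Chapman--Kolmogorov equation everywhere.
Also, $t\mapsto p_t(x,\cdot)$ is $C^1$ with values in $C_b(\bD)\cap\D(\Q)$.

By Lemma~\ref{lem:d}, the intrinsic distance induces the topology of $\bD$, and its closed balls are compact with polynomially growing measure.
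These properties imply $P_t1=1$ \cite[Theorem 4]{St}.
Integrating \eqref{eq:upper} gives, for $t\le1/2$,
\begin{equation}\label{eq:tail}
\sup_x\int_{|y-x|\ge\rho}p_t(x,y)\,\mu(\rd y)\le(\Theta/t)^Ce^{-\rho^2/(Ct)} .
\end{equation}
So $P_t$ is a Feller semigroup.
The right-hand side is $o(t)$, so the process has continuous paths \cite[Proposition 4.2.9]{EK}.
If $X$ first reaches distance $\rho$ from $x$ at a time $S\le t$, then $|X_{2t}-x|\ge\rho/2$ or $|X_{2t}-X_S|\ge\rho/2$.
The strong Markov property and \eqref{eq:tail} now give \eqref{eq:exit}.

\medskip\noindent
\textbf{Step 3: leaving the boundary layer.}
Let $t\log(2\Theta)\le t_*$ with $t_*$ small.
Put $\delta=(t/\Theta)^2$ and $U=\{x\in\bD:\dist(x,\G)<\delta\}$, and let $T$ be the exit time from $U$.
The process killed on leaving a relatively open set $V$ has as Dirichlet form the closure of $\E$ on $\D(\E)\cap C_c(V)$ \cite[Section 4.4]{FOT}.
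For $V=D$ this shows that $p_t\ge p^D_t$ on $D\times D$.

If $f\in\D(\E)\cap C_c(U)$, then in each chart $f$ vanishes for $\xi\ge C\delta$, so that $f^2\le C\delta\int|\partial_\xi f|^2\rd\xi$.
Hence $\|f\|_2^2\le C\Theta\delta\,\E(f)$, and the killed semigroup satisfies $\|P^U_s\|_{2\to2}\le e^{-s/(C\Theta\delta)}$.
With $s=t/8$, the Markov property gives for every $x$
$$
\PP_x\big(T>2s,\ |X_{2s}-x|<1\big)\le\big\langle p_s(x,\cdot),P^U_s\mathbf 1_{B(x,1)\cap U}\big\rangle\le(\Theta/t)^Ce^{-\Theta/(Ct)}.
$$
Let $\rho^2=Kt\log(\Theta/t)$.
Choose $K$ large and then $t_*$ small.
Then $\rho\le r_*$, and the last bound and \eqref{eq:exit} show that
$$
F\coloneqq\{T\le t/4,\ |X_T-X_0|\le\rho\}
\qquad\text{satisfies}\qquad
\inf_{x\in\bD}\PP_x(F)\ge\tfrac12 .
$$

\noindent
\textbf{Step 4: lower bound.}
For $s\in[3t/4,t]$ the strong Markov property gives
\begin{equation}\label{eq:markov}
p_s(x,y)\ge\EE_x\big[p_{s-T}(X_T,y)\mathbf 1_F\big].
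\end{equation}
This holds first for $\mu$-a.e.\ $y$, and then for all $y$ by continuity and Fatou's lemma.
Since $X_T\notin U$, Lemma~\ref{lem:killed} yields
$$
p_s(x,y)\ge\tfrac12\delta^Ce^{-C(|x-y|+\rho)^2/t}
\qquad\text{for }x\in\bD,\ y\in\bD\setminus U,\ |x-y|\le2r_* .
$$
By symmetry the same bound holds for $x\in\bD\setminus U$ and $y\in\bD$.
Insert it in \eqref{eq:markov} with $s=t$.
For all $x,y\in\bD$ with $|x-y|\le r_*$ we get $p_t(x,y)\ge\frac14\delta^Ce^{-C(|x-y|+2\rho)^2/t}$.
Both $\delta$ and $e^{-\rho^2/t}$ are powers of $t/\Theta$, so \eqref{eq:lower} follows.
\end{proof}

\section{Static Large Deviation Principle}\label{sec:static}
We now determine the exact exponential rate of the kernel.

\begin{theo}\label{theo:static}
Under (H1) and (H2), locally uniformly on $\bD\times\bD$,
$$
\boxed{\lim_{\eps\to0}-\eps\log p_\eps(x,y)=c(x,y)\coloneqq\frac12\sd^2(x,y).}
$$
In particular, for every $x\in\bD$ the laws $p_\eps(x,y)\mu(\rd y)$ satisfy the LDP with good rate function $c(x,\cdot)$.
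\end{theo}

In view of Section~\ref{sec:kappa}, we set up the argument for $\theta=\theta_\eps$ satisfying (H2) for each $\eps$ and
\begin{equation}\label{eq:subexp}
\eps\log\Theta_\eps\to0 .
\end{equation}
The resulting dependence of $\mu$, $\E$, $p$ and $R^\eps_x$ on $\theta_\eps$ is left implicit.
For $t>0$ define
$$
\uc(t,x,y)=\liminf\big[-\eps\log p_{\eps t}(\tilde x,\tilde y)\big],
\qquad
\oc(t,x,y)=\limsup\big[-\eps\log p_{\eps t}(\tilde x,\tilde y)\big],
$$
where $(\eps,\tilde x,\tilde y)\to(0,x,y)$ jointly.
Theorem~\ref{theo:kernel} gives
\begin{equation}\label{eq:rough}
\uc(t,x,y)\ge\frac{|x-y|^2}{Ct}\quad\text{for all }x,y,
\qquad
\oc(t,x,y)\le\frac{C|x-y|^2}t\quad\text{if }|x-y|<r_* .
\end{equation}
Restricting the Chapman--Kolmogorov integral to a small ball around $y$ gives
\begin{equation}\label{eq:triangle}
\oc(t+s,x,z)\le\oc(t,x,y)+\oc(s,y,z).
\end{equation}
The next lemma is a form of Davies' method of exponential weights \cite{Dav}.

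\begin{lem}\label{lem:davies}
Assume \eqref{eq:subexp}, let $\psi\in\Lip_c$, and set
$$
\lambda_\eps(\psi)=\sup\left\{\frac12\int\sG(\psi)f^2\rd\mu-\eps^2\E(f):\ f\in\D(\E),\ \|f\|_2=1\right\}.
$$
Then $\uc(t,x,y)\ge\psi(y)-\psi(x)-t\limsup_{\eps\to0}\lambda_\eps(\psi)$.
\end{lem}
\begin{proof}
Let $T_s=e^{\psi/\eps}P_{\eps s}e^{-\psi/\eps}$, whose kernel is $T_s(y,x)=e^{(\psi(y)-\psi(x))/\eps}p_{\eps s}(y,x)$.
For $f_s=T_sf_0$ we have
$$
\frac12\frac{\rd}{\rd s}\|f_s\|_2^2=-\eps\,\E\big(e^{-\psi/\eps}f_s,e^{\psi/\eps}f_s\big)=\frac1\eps\left(\frac12\int\sG(\psi)f_s^2\rd\mu-\eps^2\E(f_s)\right).
$$
Hence $\|T_s\|_{2\to2}\le e^{s\lambda_\eps(\psi)/\eps}$.
By \eqref{eq:upper}, the $L^2$ norms of $T_s(y,\cdot)$ and $T_s(\cdot,x)$ are at most $(\Theta_\eps/(\eps s))^Ce^{Cs\Lip(\psi)^2/\eps}$.
For fixed $s\in(0,t/2)$, the identity $T_t(y,x)=\langle T_s(y,\cdot),T_{t-2s}T_s(\cdot,x)\rangle$ therefore gives
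$$
\eps\log T_t(y,x)\le(t-2s)\lambda_\eps(\psi)+Cs\Lip(\psi)^2+o(1),
$$
uniformly in $x,y$.
Let $\eps\to0$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:static}]
Here $\theta$ is fixed.
We show that
\begin{equation}\label{eq:cc}
\uc(t,x,y)=\oc(t,x,y)=\frac{\sd^2(x,y)}{2t}.
\end{equation}
Since $\sd$ is continuous, this is the locally uniform convergence.
The LDP then follows, because $\mu$ is locally finite with full support and \eqref{eq:exit} gives exponential tightness.

\medskip\noindent
\textbf{Step 1: upper bound on the kernel.}
Take $\psi=bf$ with $b>0$ and $f\in\A\cap\Lip_c$, so that $\lambda_\eps(\psi)\le b^2/2$.
Lemmas~\ref{lem:davies} and~\ref{lem:d} give $\uc(t,x,y)\ge b\,\sd(x,y)-tb^2/2$.
Optimizing in $b$ yields $\uc\ge\sd^2/(2t)$.

\medskip\noindent
\textbf{Step 2: lower bound on the kernel.}
We pass from an integrated bound to a pointwise one as in \cite{Ram}, with \eqref{eq:lower} in place of the Harnack inequality.
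The main theorem of Ariyoshi and Hino \cite{AH} applies to any strongly local symmetric Dirichlet form on a $\sigma$-finite measure space.
It states that, for sets $A,B$ of finite positive measure,
$$
\lim_{t\to0}t\log\int_AP_t\mathbf 1_B\,\rd\mu=-\frac{\sd(A,B)^2}2,
\qquad
\sd(A,B)=\sup_f\Big[\operatorname*{ess\,inf}_Bf-\operatorname*{ess\,sup}_Af\Big].
$$
The supremum is over bounded $f$ that are locally in $\D(\E)$ and satisfy $\sG(f)\le1$.
(Localization is along any nest, and we use the compact sets $\bD\cap\overline{B(0,k)}$.)

Such an $f$ has bounded gradient in $D$.
So it has a locally Lipschitz version on $\bD$ whose boundary values are its trace, and this version belongs to $\A$.
For $A=\bD\cap B(x,r)$ and $B=\bD\cap B(y,r)$ we thus have $0\le\sd(A,B)\le\sd(x,y)$.
Let $r<r_*/2$ and $0<s<t/2$.
For $\tilde x\in A$ and $\tilde y\in B$,
$$
p_{\eps t}(\tilde x,\tilde y)\ge\Big(\inf_{A\times A}p_{\eps s}\Big)\Big(\inf_{B\times B}p_{\eps s}\Big)\int_AP_{\eps(t-2s)}\mathbf 1_B\,\rd\mu .
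$$
By \eqref{eq:lower} it follows that
$$
\oc(t,x,y)\le\frac{Cr^2}s+\frac{\sd^2(x,y)}{2(t-2s)} .
$$
Let $r\to0$ and then $s\to0$.
\end{proof}

\section{Study of the cost function}\label{sec:cost}
By Lemma~\ref{lem:d}, a path $\om\in H^1(0,1;\bD)$ is absolutely continuous for $\sd$.
Its metric speed
$$
|\dot\om_t|_\sd\coloneqq\lim_{\tau\to0}\frac{\sd(\om_t,\om_{t+\tau})}{|\tau|}
$$
therefore exists for a.e.\ $t$ \cite[Theorem 1.1.2]{AGS}, and $|\dot\om_t|_\sd\le|\dot\om_t|$.
We define the action
$$
\I(\om)\coloneqq\frac12\int_0^1|\dot\om_t|^2_\sd\,\rd t\quad\text{if }\om\in H^1,
\qquad
\I(\om)\coloneqq+\infty\quad\text{otherwise}.
$$
To compare it with \eqref{eq:uL}, call a point $z\in\G$ \emph{conical} if
$$
\int_{\G\cap B(z,r)}|(y-z)\cdot n(y)|\,\sigma(\rd y)=o(r^d)\qquad\text{as }r\to0 .
$$
In a chart centred at $z$ this means
\begin{equation}\label{eq:conical}
\int_{B'_r}|k|=o(r^d),
\qquad
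k(x')\coloneqq x'\cdot\nabla h(x')-h(x').
\end{equation}

\begin{theo}\label{theo:cost}
Assume (H1) and (H2).
\begin{enumerate}[(i)]
\item
If $a\le1$, then $c=\frac12\sd_D^2$ and $\I(\om)=\frac12\int_0^1|\dot\om_t|^2\rd t$.
If $a>1$ is a constant, then $c\ne\frac12\sd^2_D$.
\item
If $a$ is scalar and continuous, and $\mathcal H^1$-a.e.\ point of $\G$ is conical, then
$$
\boxed{\I(\om)=\int_0^1\uL(\om_t,\dot\om_t)\,\rd t\qquad\text{for all }\om\in H^1(0,1;\bD).}
$$
\item
The condition on $\G$ in (ii) holds if $D$ is $C^1$, convex or polyhedral.
It always holds if $d=2$.
\end{enumerate}
\end{theo}
\noindent
So the phase transition occurs exactly at $a=1$ in every Lipschitz domain.
For smooth bounded domains and constant $a\le1$, the identity $\sd=\sd_D$ is due to \cite{BMRR}.

\begin{lem}\label{lem:conical}
If $a$ is scalar and continuous and $z\in\G$ is conical, then
$$
\limsup_{\G\ni y\to z}\frac{\sd(z,y)}{|y-z|}\le a(z)^{-1/2}.
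$$
\end{lem}
\begin{proof}
Use a chart centred at $z=0$, and put $\Psi(x')=(h(x'),x')$.
Let $y=\Psi(y')$ with $r=|y'|$ small, and fix $\eta\in(0,1)$ and $f\in\A$.
For $|x'-y'|<\eta r$ consider the curve $s\mapsto\Psi(sx')$, $s\in[\eta,1]$.
By Fubini's theorem in polar coordinates, for a.e.\ $x'$ the chain rule and the bound $a|\nabla_\G f|^2\le1$ hold at a.e.\ point of this curve.
For such $x'$,
$$
\frac{\rd}{\rd s}h(sx')=\frac{h(sx')}s+\frac{k(sx')}s,
\qquad
\frac{\rd}{\rd s}\frac{h(sx')}s=\frac{k(sx')}{s^2}.
$$
So the velocity of the curve differs from $\Psi(x')$, in $L^1(\eta,1)$, by at most
$$
E(x')=2\eta^{-2}\int_\eta^1|k(sx')|\,\rd s .
$$
The length of the curve is thus at most $|y|+C\eta r+E(x')$.
Its endpoints are within $\sd_D$-distance $C\eta r$ of $z$ and $y$ respectively.
Consequently
$$
f(y)-f(z)\le\big(a(z)^{-1/2}+o(1)\big)\big(|y|+E(x')\big)+C\eta r,
$$
where $o(1)$ is independent of $f$ and $x'$.
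By \eqref{eq:conical}, the average of $E$ over $\{|x'-y'|<\eta r\}$ is at most $C_\eta r^{1-d}\int_{B'_{2r}}|k|=o(r)$.
Average in $x'$, take the supremum over $f$, and divide by $|y|\ge r$.
Then let $r\to0$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cost}]
We begin with (iii).
If $h$ is $C^1$, then $k(x')=o(|x'|)$.
If $D$ is polyhedral, then $h$ is positively $1$-homogeneous near $0$, and $k=0$ there.
If $h$ is convex, then $0\le k(x')\le h(2x')-2h(x')$, which is $o(|x'|)$ because $h$ is Lipschitz and has directional derivatives at $0$.
In any Lipschitz domain, \eqref{eq:conical} holds at each point where a local graph function is differentiable and its gradient has a Lebesgue point.
So $\sigma$-a.e.\ point is conical, and this settles $d=2$.

The first part of (i) follows from Lemma~\ref{lem:d}.
The second follows from Lemma~\ref{lem:conical}, since conical points exist.

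For (ii), let $z\in\bD$ and $r>0$.
The function $\min\{|\cdot-z|,r\}/\sup_{\bD\cap B(z,r)}\sqrt{\bar a}$ belongs to $\A$.
As $\bar a$ is upper semicontinuous, we get $\liminf_{y\to z}\sd(z,y)/|y-z|\ge\bar a(z)^{-1/2}$.
Hence $|\dot\om_t|_\sd\ge\bar a(\om_t)^{-1/2}|\dot\om_t|$ for a.e.\ $t$.

Since $|\dot\om_t|_\sd\le|\dot\om_t|$, it remains to show that $|\dot\om_t|_\sd\le a(\om_t)^{-1/2}|\dot\om_t|$ a.e.\ on $Z=\{t:\om_t\in\G\}$.
By the area formula, $\dot\om=0$ a.e.\ on the preimage of an $\mathcal H^1$-null set.
We may therefore assume that $\om_t$ is conical.
We may also assume that both speeds exist at $t$ and that $t$ is not isolated in $Z$.
Computing the speeds along times in $Z$, we conclude by Lemma~\ref{lem:conical}.
\end{proof}

The hypothesis on $\G$ in (ii) cannot be dropped.
That distances on Lipschitz manifolds should disregard null sets is an idea of De Cecco and Palmieri \cite{DP}.
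Our example uses the pyramids familiar from differential inclusions \cite{DM}.

\begin{prop}\label{prop:counter}
Let $d\ge3$ and $K>0$.
There is a $\sqrt2K$-Lipschitz epigraph $D$ whose boundary contains the $x_2$-axis, such that for every constant $a>1$ the path $\om_t=te_2$ satisfies
$$
\I(\om)\ge c(0,e_2)\ge\frac12\min\left\{1,\frac{1+K^2/2}a\right\}>\frac1{2a}=\int_0^1\uL(\om_t,\dot\om_t)\,\rd t .
$$
In particular, for $a\le1+K^2/2$ the cost along this boundary line is exactly the Euclidean one.
\end{prop}
\begin{proof}
Decompose the complement of the diagonal of $\R^2$ into Whitney dyadic squares with disjoint interiors.
Let $g$ be the distance to the complement of the union of these interiors.
Then $g$ vanishes on the diagonal, and its graph is a pyramid over each square.
So $\nabla g\in\{(\pm1,0),(0,\pm1)\}$ almost everywhere.
With $K'=\min\{K,1\}$, put
$$
h(x')=g(Kx_2+K'x_3,\,Kx_2-K'x_3),
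\qquad D=\{x_1>h(x')\}.
$$
Then $h=0$ on $\{x_3=0\}$, while $|\partial_2h|=K$ and $|\partial_3h|=K'$ almost everywhere.
Hence, $\sigma$-a.e.\ on $\G$,
$$
|\nabla_\G x_2|^2=1-n_2^2=1-\frac{K^2}{1+K^2+K'^2}\le\frac1{1+K^2/2}.
$$
So $x\mapsto bx_2$ belongs to $\A$ for $b^2=\min\{1,(1+K^2/2)/a\}$, and $|b|\le\sd(0,e_2)\le1$.
Finally, $\I(\om)\ge c(0,e_2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{Sample path Large Deviation Principle}\label{sec:path}
Our main result is the following.
We write $\iota_{\{\om_0=x\}}$ for the function equal to $0$ if $\om_0=x$ and to $+\infty$ otherwise.

\begin{theo}\label{theo:path}
Assume (H1) and (H2), and let $x_\eps\to x$ in $\bD$.
Then, for the uniform topology on $\Omega$, the LDP
$$
\boxed{R^\eps_{x_\eps}\underset{\eps\to0}{\asymp}\exp\left(-\frac1\eps\big[\iota_{\{\om_0=x\}}+\I(\om)\big]\right)}
$$
holds with a good rate function.
Moreover $c(x,y)=\min\{\I(\om):\om_0=x,\ \om_1=y\}$.
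\end{theo}
\noindent
By Theorem~\ref{theo:cost}, the case of a half-space with constant coefficients is \cite[Theorem 7.1]{CMN}.
We deduce the theorem from an infinitesimal criterion, which will be used again in Section~\ref{sec:kappa}.

\begin{prop}\label{prop:criterion}
Assume \eqref{eq:subexp}.
Suppose that for each $\om\in H^1(0,1;\bD)$ and a.e.\ $t$ the two limits
$$
\mathcal L_\om(t)\coloneqq\lim_{\tau\downarrow0}\frac{\uc(\tau,\om_t,\om_{t+\tau})}\tau=\lim_{\tau\downarrow0}\frac{\oc(\tau,\om_t,\om_{t+\tau})}\tau
$$
exist and agree.
If $x_\eps\to x$, then $R^\eps_{x_\eps}$ satisfies the LDP with a good rate function.
It equals $\int_0^1\mathcal L_\om$ if $\om\in H^1$ and $\om_0=x$, and $+\infty$ otherwise.
\end{prop}
\begin{proof}
\textbf{Step 1: compactness and time slicing.}
By \eqref{eq:exit} and the Markov property at the times $j/m$,
$$
\limsup_{\eps\to0}\eps\log R^\eps_{x_\eps}\Big(\sup_{|t-s|\le1/m}|\om_t-\om_s|\ge3\rho\Big)\le-\frac{m\rho^2}C
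$$
for all $\rho>0$ and integers $m\ge1$.
By the Arzel\`a--Ascoli theorem, the measures are exponentially tight along any sequence $\eps\to0$.
Every such sequence thus has a subsequence along which an LDP holds with some good rate function $I$ \cite[Lemma 4.1.23]{DZ}.
It suffices to identify $I$.
Clearly $I(\om)=\infty$ if $\om_0\ne x$, so let $\om_0=x$.

For a partition $\pi=\{0=t_0<\dots<t_m=1\}$, put $I_\pi(\om)=\inf\{I(\tilde\om):\tilde\om=\om\text{ on }\pi\}$.
Since $I$ has compact sublevel sets, $I=\sup_\pi I_\pi$.
By the contraction principle, $I_\pi$ is the rate function of the marginal on $\pi$.
Compute the probability of a product of small balls by the Chapman--Kolmogorov formula.
Each fixed ball has $\mu$-measure $e^{o(1/\eps)}$, so
\begin{equation}\label{eq:slice}
\sum_j\uc(t_{j+1}-t_j,\om_{t_j},\om_{t_{j+1}})\le I_\pi(\om)\le\sum_j\oc(t_{j+1}-t_j,\om_{t_j},\om_{t_{j+1}}).
\end{equation}

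\noindent
\textbf{Step 2: lower bound on $I$.}
If $\om\notin H^1$, then \eqref{eq:rough} and \eqref{eq:slice} give $I(\om)=\infty$.
If $\om\in H^1$, apply \eqref{eq:slice} to the partition with interior points $s,s+\tau,s+2\tau,\dots$, and average over $s\in(0,\tau)$.
As $\uc(\tau,\cdot,\cdot)$ is nonnegative and lower semicontinuous, we get
$$
\int_0^{1-\tau}\frac{\uc(\tau,\om_t,\om_{t+\tau})}\tau\,\rd t\le I(\om).
$$
Fatou's lemma gives $\int_0^1\mathcal L_\om\le I(\om)$.

\medskip\noindent
\textbf{Step 3: upper bound on $I$.}
Fix $\om\in H^1$ and $s\in[0,1)$.
Let $g(s)=0$ and $g(t)=\oc(t-s,\om_s,\om_t)$ for $t>s$.
By \eqref{eq:triangle} and \eqref{eq:rough}, for all $\tau>0$ below a threshold that depends only on $\om$,
$$
g(t+\tau)\le g(t)+\oc(\tau,\om_t,\om_{t+\tau})\le g(t)+C\int_t^{t+\tau}|\dot\om|^2 .
$$
So $g$ is finite and $t\mapsto g(t)-C\int_s^t|\dot\om|^2$ is nonincreasing.
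Hence $g$ is differentiable a.e.\ and $g(t)\le\int_s^tg'$.
The first inequality above shows that $g'\le\mathcal L_\om$ almost everywhere.
Therefore $\oc(t-s,\om_s,\om_t)\le\int_s^t\mathcal L_\om$, and \eqref{eq:slice} gives $I(\om)\le\int_0^1\mathcal L_\om$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:path}]
By \eqref{eq:cc}, Proposition~\ref{prop:criterion} applies with $\mathcal L_\om(t)=\frac12|\dot\om_t|^2_\sd$.
The formula for $c$ follows from the contraction principle, Theorem~\ref{theo:static}, and uniqueness of the rate function.
\end{proof}

\section{Large Deviation Principle with variable stickiness}\label{sec:kappa}
In this section $\G$ is in addition of class $C^1$, the matrix field $a$ is continuous, and $\theta=\theta_\eps$ is constant in space.
For $z\in\G$ and $\ell\in[0,1]$, let $a_\ell=a_\ell(z)$ be the symmetric operator on $T_z\G$ with quadratic form $(1-\ell)|p|^2+\ell\,a(z)p\cdot p$.
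For $0<\kappa<\infty$ put
$$
J_\kappa(\ell)=\frac{\kappa^2\ell^2}{2(1-\ell)}\in[0,\infty].
$$
Let $J_0\equiv0$, and let $J_\infty(\ell)$ be $0$ for $\ell=0$ and $+\infty$ otherwise.
Define
$$
\boxed{L_\kappa(z,q)\coloneqq
\begin{cases}
\frac12|q|^2&\text{if }z\in D,\ q\in\R^d,\\[1mm]
\min\limits_{\ell\in[0,1]}\left\{\frac12a_\ell(z)^{-1}q\cdot q+J_\kappa(\ell)\right\}&\text{if }z\in\G,\ q\in T_z\G .
\end{cases}}
$$
If a path in $\bD$ is differentiable at a time $t\in(0,1)$ with $\om_t\in\G$, then $\dot\om_t$ is tangent to $\G$.
So no other values of $L_\kappa$ are needed.

\begin{theo}\label{theo:kappa}
Suppose that $\liminf_{\eps\to0}\eps\log\theta_\eps\ge0$ and $\eps\theta_\eps\to\kappa\in[0,\infty]$, and let $x_\eps\to x$ in $\bD$.
Then $R^\eps_{x_\eps}$ satisfies the LDP on $\Omega$ with a good rate function.
It equals $\int_0^1L_\kappa(\om_t,\dot\om_t)\,\rd t$ if $\om\in H^1$ and $\om_0=x$, and $+\infty$ otherwise.
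\end{theo}

For $\kappa=0$ this makes the action $\I$ explicit for anisotropic $a$.
On $T_z\G$, the function $L_0$ is the Legendre transform of $\frac12\max\{|p|^2,a(z)p\cdot p\}$.
The geometry is therefore Finsler, and not Riemannian, when $a_1(z)$ has eigenvalues on both sides of $1$.
For scalar $a>1$ and $0<\kappa<\infty$, the Lagrangian is not even $2$-homogeneous: on $\G$ it behaves like $|q|^2/2$ for small $q$ and like $|q|^2/(2a)$ for large $q$.

The first hypothesis is equivalent to \eqref{eq:subexp} and cannot be removed.
In the half-space $\{x_1>0\}$, the first coordinate has drift at most $\theta$, so $\EE_0X^1_\eps\le\eps\theta_\eps$.
If $\theta_\eps\le e^{-\beta/\eps}$ along a sequence, then $\PP_0(X^1_\eps>r)\le\eps e^{-\beta/\eps}/r$.
This violates the LDP lower bound when $r^2<2\beta$.

For the proof, fix $z\in\bD$ and a vector $q$, tangent to $\G$ if $z\in\G$.
Fix also points $y_t=z+tq+o(t)$ of $\bD$, as $t\downarrow0$.
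If $z\in\G$ we use a chart at $z$ with $\nabla h(0)=0$, so that $T_z\G=\R^{d-1}$.
Constants may now depend on $z$, on $\kappa$ and on the fixed vectors, but not on the small parameters $\eta,t,\eps$.

\begin{lem}\label{lem:k1}
We have $\liminf_{t\downarrow0}\uc(t,z,y_t)/t\ge L_\kappa(z,q)$.
\end{lem}
\begin{proof}
Suppose first that $z\in\G$.
For $p\in T_z\G$ let
$$
H(p)=\max_{\ell\in[0,1]}\left\{\tfrac12a_\ell p\cdot p-J_\kappa(\ell)\right\}\ge0.
$$
The function $p\cdot q-\frac12a_\ell p\cdot p+J_\kappa(\ell)$ is concave in $p$, and convex and lower semicontinuous in $\ell$.
The minimax theorem gives $\sup_p[p\cdot q-H(p)]=L_\kappa(z,q)$.

Fix $p$ and $\eta\in(0,1)$.
For $r>0$ set
$$
\psi(x)=\max\big\{-m(x),\min\{p\cdot(x-z),m(x)\}\big\},
\qquad m(x)=\eta(r-|x-z|)^+.
$$
Then $\psi\in\Lip_c$, and $\psi(x)=p\cdot(x-z)$ near $z$.
Choose $r$ so small that $\sqrt{1+|\nabla h|^2}\le1+\eta$ on $B'_r$ and that $\sG(\psi)\le a(z)p\cdot p+C\eta$ on $\G_r=\G\cap B(z,r)$.
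Outside $\G_r$ we have $\sG(\psi)\le|p|^2+C\eta$.

Let $f_\eps$ be normalized and within $o(1)$ of the supremum $\lambda_\eps(\psi)$, and put $\ell_\eps=\int_{\G_r}f_\eps^2\,\rd\mu$.
Take a sequence realizing $\limsup\lambda_\eps(\psi)$ along which $\ell_\eps\to\ell$ and $\eps^2\E(f_\eps)\to e\in[0,\infty]$.
Then
$$
\limsup_{\eps\to0}\lambda_\eps(\psi)\le\tfrac12a_\ell p\cdot p+C\eta-e .
$$
We claim that the right-hand side is at most $H(p)+C\eta$.
Since $H\ge0$, we may assume $e\le C$.
Integrate \eqref{eq:trace} over $B'_r$, and use $\int_{\G_r}f_\eps^2\,\rd\sigma=2\theta_\eps\ell_\eps$ and $\int_Df_\eps^2\le1-\ell_\eps$.
This gives
$$
\eps\theta_\eps\ell_\eps\le C\eps+(1+\eta)\sqrt{2(1-\ell_\eps)\,\eps^2\E(f_\eps)} .
$$
In the limit, for every $\kappa\in[0,\infty]$, we obtain $J_\kappa(\ell)\le(1+\eta)^2e\le e+C\eta$.
The claim follows.

Lemma~\ref{lem:davies} now yields $\liminf\uc(t,z,y_t)/t\ge p\cdot q-H(p)-C\eta$.
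Let $\eta\to0$ and optimize in $p$.
If $z\in D$, use the same $\psi$ with $p=q$ and $B(z,r)\subset D$, for which $\lambda_\eps(\psi)\le\frac12|q|^2+C\eta$.
\end{proof}

For the converse we average the logarithm of the kernel against a moving weight.
This device goes back to Nash; see \cite{Nor} for its use in short-time asymptotics.
Our weight concentrates in a thin layer and puts a prescribed fraction $\ell$ of its mass on $\G$.

\begin{lem}\label{lem:k2}
We have $\limsup_{t\downarrow0}\oc(t,z,y_t)/t\le L_\kappa(z,q)$.
\end{lem}
\begin{proof}
\textbf{Step 1: interior motion.}
Let $x_t=z+tv+o(t)\in\bD$, with $v$ tangent to $\G$ if $z\in\G$.
We claim that
\begin{equation}\label{eq:euclid}
\limsup_{t\downarrow0}\oc(t,x_t,y_t)/t\le\tfrac12|q-v|^2 .
\end{equation}
If a segment $[x,y]$ lies in $D$, then $\oc(s,x,y)\le|x-y|^2/(2s)$.
This holds because $p\ge p^D$ and short Brownian bridges concentrate on segments.
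It proves \eqref{eq:euclid} for $z\in D$.
If $z\in\G$ and $\eta\in(0,1/2)$, the segment from $z+tv-\eta tn(z)$ to $z+tq-\eta tn(z)$ lies in $D$ for small $t$.
Traverse it in time $(1-2\eta)t$, and join its ends to $x_t$ and $y_t$ in time $\eta t$ each.
By \eqref{eq:rough} the two junctions cost at most $C\eta t$.
Now \eqref{eq:euclid} follows from \eqref{eq:triangle} as $\eta\to0$.

\medskip\noindent
\textbf{Step 2: the moving weight.}
Let $z\in\G$.
Suppose that either $0<\kappa<\infty$ and $0<\ell<1$, or $\kappa=0$ and $\ell=1$.
Put $p=a_\ell^{-1}q$.
In Steps 2 to 4, where constants may depend on $\ell$, we prove that
\begin{equation}\label{eq:layer}
\limsup_{t\downarrow0}\oc(t,z,y_t)/t\le L\coloneqq\tfrac12a_\ell p\cdot p+J_\kappa(\ell).
\end{equation}
In the two cases define respectively
$$
\gamma(\xi)=\sqrt{2\theta_\eps\ell}\,\big(e^{-b\xi}-e^{-b\sqrt\eps}\big)^+\ \text{ with }b=\frac{\theta_\eps\ell}{1-\ell},
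\qquad\quad
\gamma(\xi)=\sqrt{2\theta_\eps}\,(1-\xi/\eps)^+ .
$$
The profile $\gamma$ is nonincreasing and supported in $[0,\sqrt\eps]$.
Direct integration shows that, as $\eps\to0$,
\begin{equation}\label{eq:profile}
\ell_\eps\coloneqq\frac{\gamma(0)^2}{2\theta_\eps}\to\ell,
\qquad
\int_0^\infty\gamma^2\to1-\ell,
\qquad
\frac{\eps^2}2\int_0^\infty|\gamma'|^2\to J_\kappa(\ell).
\end{equation}
Fix a small $\eta>0$, and then $t$ small depending on $\eta$.
From now on $o(1)$ refers to $\eps\to0$, uniformly in $s\in[\eta t,(1-\eta)t]$ and in $\tilde x\in\bD\cap B(z,\eta t)$.
Let $\chi\in C_c^\infty(B'_{\eta t})$ be a rescaling of a fixed bump function, with $\int\chi^2=1$.
Set
$$
\chi_s(x')=\chi(x'-sq),\qquad f_s(\xi,x')=\gamma(\xi)\chi_s(x'),\qquad u_s=p_{\eps s}(\tilde x,\cdot),\qquad w_s=-\eps\log u_s .
$$
The support of $f_s$ is within distance $Cs$ of $\tilde x$.
By \eqref{eq:upper} and \eqref{eq:lower}, for small $\eps$,
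\begin{equation}\label{eq:w}
|w_s|\le Cs\qquad\text{on the support of }f_s .
\end{equation}

\noindent
\textbf{Step 3: a differential inequality.}
Let $W(s)=\int f_s^2w_s\,\rd\mu$.
We drop the index $s$ from $f,u,w$.
Testing $\partial_su=\eps\Q u$ against $f^2/u\in\D(\E)$ gives
\begin{equation}\label{eq:W}
W'(s)=\int\Big[\partial_s(f^2)\,w-\eps f\,\sG(f,w)-\tfrac12f^2\sG(w)\Big]\rd\mu .
\end{equation}
Let $\mu_0,\sG_0$ be the analogues of $\mu,\sG$ for the flat half-space $\{\xi>0\}$ with constant coefficients $a_1(z),\theta_\eps$.
Put $N=(\int f^2\sG_0(w)\,\rd\mu_0)^{1/2}$.
For small $t$, on the support of $f$ we have $1\le\rd\mu/\rd\mu_0\le1+\eta^2$, and the coefficients of $\sG$ and $\sG_0$ differ by at most $\eta$.
Moreover $\int|\partial_s(f^2)|\,\rd\mu_0\le C/(\eta t)$ and $\eps^2\int\sG_0(f)\,\rd\mu_0\to2J_\kappa(\ell)$.
In view of \eqref{eq:w}, replacing $(\mu,\sG)$ by $(\mu_0,\sG_0)$ in \eqref{eq:W} therefore causes an error of at most $C\eta(1+N^2)$.

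To treat the first term, introduce the averaged tangential gradient
$$
\Pi(\xi)=\int\chi_s^2\,\nabla_{x'}w(\xi,\cdot)\,\rd x'=-\int\nabla(\chi_s^2)\,w(\xi,\cdot)\,\rd x',
\qquad
\bar\Pi=\int\gamma^2\,\Pi\,\rd\xi .
$$
By \eqref{eq:w}, $|\Pi(0)|\le C/\eta$.
Monotonicity of $\gamma$ gives $\int_\xi^\infty\gamma^2\le\sqrt\eps\,\gamma(\xi)^2$.
By Fubini's theorem and the Cauchy--Schwarz inequality,
$$
\int\gamma^2\,|\Pi-\Pi(0)|\,\rd\xi\le\sqrt\eps\iint\gamma^2\,|\nabla(\chi_s^2)|\,|\partial_\xi w|\,\rd\xi\,\rd x'\le C\sqrt\eps\,\|\nabla\chi\|_{L^2}\,N .
$$
Write $\simeq$ for equality up to $o(1)(1+N)$.
We have shown that $\bar\Pi\simeq(1-\ell)\Pi(0)$.
Let $\phi(\xi,x')=p\cdot x'$.
Since $q=(1-\ell)p+\ell a_1p$,
\begin{align*}
\int\partial_s(f^2)\,w\,\rd\mu_0&=q\cdot\big(\bar\Pi+\ell_\eps\Pi(0)\big)\simeq q\cdot\Pi(0)\\
&\simeq p\cdot\bar\Pi+\ell_\eps\,a_1p\cdot\Pi(0)=\int f^2\sG_0(\phi,w)\,\rd\mu_0 .
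\end{align*}
Next, $\int f\,\sG_0(\phi,f)\,\rd\mu_0=0$ because $\int\chi\nabla\chi=0$.
So the Cauchy--Schwarz inequality and \eqref{eq:profile} give
\begin{align*}
\int\big[f^2\sG_0(\phi,w)-\eps f\,\sG_0(f,w)\big]\rd\mu_0
&\le N\left(\int\big[f^2\sG_0(\phi)+\eps^2\sG_0(f)\big]\rd\mu_0\right)^{1/2}\\
&=N\big(\sqrt{2L}+o(1)\big).
\end{align*}
Altogether, for small $\eta$ and $\eps$,
$$
W'(s)\le\sqrt{2L}\,N-\tfrac12N^2+C\eta(1+N^2)\le L+C\eta .
$$

\noindent
\textbf{Step 4: back to the kernel.}
By \eqref{eq:w}, $W(\eta t)\le C\eta t$.
Hence $W(s)\le t(L+C\eta)$ at $s=(1-\eta)t$.
The mass $m=\int f_s^2\,\rd\mu$ is at least $1-o(1)$, and Jensen's inequality gives $\int u_sf_s^2\,\rd\mu\ge m\,e^{-W(s)/(m\eps)}$.
Since $\sup f_s^2=O(1/\eps)$,
$$
\int_{\operatorname{supp}f_s}u_s\,\rd\mu\ge\exp\left(-\frac{t(L+C\eta)+o(1)}\eps\right).
$$
This support lies within distance $C\eta t$ of $y_t$.
Use the Chapman--Kolmogorov equation, and \eqref{eq:lower} for the remaining time $\eps\eta t$.
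We obtain $\oc(t,z,y_t)\le t(L+C\eta)$, which proves \eqref{eq:layer}.

\medskip\noindent
\textbf{Step 5: conclusion.}
If $z\in D$, use \eqref{eq:euclid} with $v=0$.
If $z\in\G$, let $\ell$ attain the minimum in $L_\kappa(z,q)$.
The case $\ell=0$ is again \eqref{eq:euclid}.
The only other case not covered by \eqref{eq:layer} is $\kappa=0$ with $0<\ell<1$.
In that case let $p=a_\ell^{-1}q$ and $x_t=\Phi(0,\ell t\,a_1p)$.
Apply \eqref{eq:layer}, with velocity $a_1p$ and boundary fraction $1$, to go from $z$ to $x_t$ in time $\ell t$.
Then apply \eqref{eq:euclid} to go from $x_t$ to $y_t$ in time $(1-\ell)t$, with velocity $p$.
By \eqref{eq:triangle}, the total cost is at most
$$
\tfrac t2\big(\ell\,a_1p\cdot p+(1-\ell)|p|^2\big)+o(t)=tL_0(z,q)+o(t),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:kappa}]
Let $\om\in H^1(0,1;\bD)$ be differentiable at $t\in(0,1)$.
Apply Lemmas~\ref{lem:k1} and~\ref{lem:k2} with $z=\om_t$, $q=\dot\om_t$ and $y_\tau=\om_{t+\tau}$.
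They show that Proposition~\ref{prop:criterion} applies with $\mathcal L_\om(t)=L_\kappa(\om_t,\dot\om_t)$.
\end{proof}

\end{document}
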